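\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\tr}{\operatorname{tr}}

\title[Light-like geodesics on $C^2$-hypersurfaces]
{Light-like geodesics on $C^2$-hypersurfaces\\ in a Lorentzian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a hypersurface in a Lorentzian manifold whose mean curvature form
extends differentiably across its light-like points. Umehara and Yamada showed
that each degenerate light-like point lies on a light-like geodesic contained
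in the hypersurface. We give a short proof, by applying Gronwall's inequality to
the determinant of the first fundamental form along the flow of a tangent
vector field. The proof needs only that the hypersurface be of class $C^2$ and
that its mean curvature form be bounded. This settles the $C^2$ case, which
Umehara and Yamada left open. Their results on constant mean curvature
hypersurfaces follow in a few lines.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,g)$ be a smooth oriented Lorentzian manifold of dimension $n+1$
$(n\ge 2)$, with Levi-Civita connection $D$ and volume form $\Omega$. Let
$F:U\to M$ be a $C^2$-immersion of a domain $U$ in $(\R^n;u_1,\dots,u_n)$, with
first fundamental form $ds^2$. We write $\partial_i:=\partial/\partial u_i$ and
$F_i:=dF(\partial_i)$, and define a normal vector field $\nu$ and the
corresponding second fundamental form $h$ by
\begin{equation}\label{eq:nu}
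 g(\nu,\,\cdot\,)=\Omega(\,\cdot\,,F_1,\dots,F_n),\qquad
 h(Y,Z):=g\bigl(D_Y\,dF(Z),\nu\bigr).
\end{equation}
In the notation of \cite{UY2}, we put $s_{i,j}:=g(F_i,F_j)$ and
\begin{equation}\label{eq:AB}
 B_F:=\det(s_{i,j}),\qquad
 A_F:=\sum_{i,j=1}^n\tilde s^{i,j}\,h(\partial_i,\partial_j),
\end{equation}
where $(\tilde s^{i,j})$ is the cofactor matrix of $(s_{i,j})$. The zeros of
$B_F$ are the \emph{light-like points} of $F$, and $\Sigma_F$ denotes the set of
these points. A light-like point is \emph{degenerate} if $dB_F$ also vanishes
there. On $U\setminus\Sigma_F$, the \emph{mean curvature function} and the
\emph{mean curvature form} are
\[
 H_F:=\frac{A_F}{n|B_F|^{3/2}},\qquad
 \omega_H:=\frac{A_F}{nB_F}\,du_1\wedge\dots\wedge du_n .
\]
We consider immersions for which $\omega_H$ is bounded, that is,
\begin{equation}\label{eq:hyp}
 |A_F|\le C\,|B_F|\qquad\text{on } U\setminus\Sigma_F
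\end{equation}
for some constant $C$. Locally, this condition does not depend on the
coordinates or on the normalization of $\nu$, since changing them multiplies
$A_F$ and $B_F$ by continuous functions without zeros. We prove the following:

\begin{introtheorem}\label{thm:A}
Let $F:U\to M$ be a $C^2$-immersion satisfying \eqref{eq:hyp}, and let $o\in U$
be a degenerate light-like point. Then there is a regular curve $\gamma$ in $U$
through $o$, consisting of degenerate light-like points, such that
$F\circ\gamma$ is a light-like geodesic segment of $M$.
\end{introtheorem}

The proof is in Section~\ref{sec:proof}. Umehara and Yamada
\cite[Theorem A]{UY2} obtained this conclusion for the class
$\mathcal X^4_0(M,F(o))$, which consists of the $C^4$-immersions with
$A_F=\varphi B_F$ for some $C^2$-function $\varphi$. These satisfy
\eqref{eq:hyp} near $o$, so Theorem~\ref{thm:A} contains their theorem. In
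\cite{UY3} they treated $C^3$-immersions with $\varphi$ of class $C^1$, and
posed the $C^2$ case as an open problem. Theorem~\ref{thm:A} answers it
affirmatively.

The same argument describes the other light-like points. For $n=2$,
Theorem~\ref{thm:A} and the next statement together give
\cite[Corollary C]{UY2}.

\begin{introcorollary}\label{cor:B}
Let $F:U\to M$ be a $C^2$-immersion satisfying \eqref{eq:hyp}, and let $o$ be a
non-degenerate light-like point. Then, near $o$, the set $\Sigma_F$ is a
$C^1$-hypersurface of $U$ across which $F$ changes its causal type. It is
foliated by curves whose images are null curves with linearly independent
velocity and acceleration vectors.
\end{introcorollary}

A bound on $H_F$ implies \eqref{eq:hyp} locally. So constant mean curvature
needs no separate treatment, and we get the following extension of
\cite[Theorems D and E]{UY2}.

\begin{introcorollary}\label{cor:C}
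Let $F:U\to M$ be a $C^2$-immersion such that $H_F$ is bounded on
$U\setminus\Sigma_F$.
\begin{enumerate}
\item[{\rm(1)}] The conclusion of Theorem~\ref{thm:A} holds at every degenerate
light-like point.
\item[{\rm(2)}] If $F$ is of class $C^4$ and $|H_F|$ has a positive lower bound
on $U\setminus\Sigma_F$, then every light-like point is degenerate, and so the
conclusion holds at every light-like point.
\end{enumerate}
\end{introcorollary}

Both corollaries are proved in Section~\ref{sec:cor}, where we also show that
the exponent $1$ of $|B_F|$ in \eqref{eq:hyp} cannot be lowered.

The first result of this kind is due to Klyachin \cite{Kl}, for zero mean
curvature $C^3$-surfaces in the Lorentz-Minkowski space $\R^3_1$. (We quote it
from \cite{UY1,UY3}, and have not compared his argument with ours.) The proofs
in \cite{UY1,UY2,UY3} start from the expected geodesic. They expand $F$ in Fermi
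coordinates along it, differentiate the equation for $F$ in the transversal
directions, and apply uniqueness to the resulting nonlinear system of $n$ second
order ordinary differential equations. The differentiation is the step that
requires a third derivative of $F$.

We construct the curve inside the hypersurface instead, and never differentiate
the equation. For the graph of a function $f$ in $\R^{n+1}_1$, one has
$B_F=1-|\nabla f|^2$ and
\begin{equation}\label{eq:flat}
 \nabla f\cdot\nabla B_F=2B_F\,\triangle f-2A_F .
\end{equation}
This identity is known: see \cite[Appendix B]{UY2}, and the proof of
\cite[Theorem 1.2]{HKKUY} for $n=2$. Under \eqref{eq:hyp}, it shows that the
gradient flow of $f$ changes $B_F$ only by a bounded factor. Hence the flow
preserves the set where $B_F$ and $dB_F$ both vanish. Lemma~\ref{lem:transport}
below is a version of \eqref{eq:flat} for an arbitrary $M$. That the flow lines
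in this set give geodesics is then seen by the classical argument for the
generators of a light-like hypersurface (cf.\ \cite{G} and
\cite[Proposition 4.1]{UY2}). No result from these papers is used in the proofs.

\section{Preliminaries}\label{sec:pre}

We fix a $C^2$-immersion $F:U\to M$ and a point $o\in U$, and abbreviate
$A:=A_F$ and $B:=B_F$. Both $B$ and $\nu$ are of class $C^1$. The field $\nu$
has no zeros, and its orthogonal complement at $p$ is $dF(T_pU)$. Since $g$ is
non-degenerate, the vectors orthogonal to $dF(T_pU)$ are exactly the multiples
of $\nu(p)$. We shall use the standard formulas
\begin{equation}\label{eq:basic}
 g(\nu,\nu)=-B,\qquad
 h(Y,Z)=h(Z,Y)=-g\bigl(D_Y\nu,dF(Z)\bigr).
\end{equation}
The first is the Cauchy--Binet formula for $\det(s_{i,j})$, written in an
orthonormal basis of $g$. The second holds because $D$ is torsion free and
$g(\nu,dF(Z))=0$. Differentiating the first formula gives
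\begin{equation}\label{eq:dB}
 g(D_Y\nu,\nu)=-\tfrac12\,YB .
\end{equation}

After shrinking $U$ around $o$, we can choose a $C^1$-vector field $\tau$ along
$F$ with
\[
 g(\tau,\nu)=1 ,
\]
for instance a multiple of a coordinate vector field of $M$ transversal to $F$.
By \eqref{eq:basic} and \eqref{eq:dB}, the vectors $\nu+B\tau$ and
$D_Y\nu+\frac12(YB)\tau$ are orthogonal to $\nu$, and so are tangent to $F$.
Hence the equations
\begin{equation}\label{eq:XL}
 dF(X)=\nu+B\tau,\qquad dF(LY)=D_Y\nu+\tfrac12(YB)\,\tau
\end{equation}
define a $C^1$-vector field $X$ on $U$ and a continuous field $L$ of
endomorphisms of $TU$. Both are defined at the light-like points as well, and
$dF(X)=\nu\neq0$ there. (For the graph of $f$ in $\R^{n+1}_1$, with $\tau$ the
unit vector in the time direction, $X=-\nabla f$ and
$L=-\operatorname{Hess}f$.)

\begin{lemma}\label{lem:transport}
On $U\setminus\Sigma_F$, we have $XB=2A+2B\tr L$.
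\end{lemma}

\begin{proof}
Taking the inner product of the two equations \eqref{eq:XL} with $dF(Z)$, we get
\[
 ds^2(X,Z)=B\,g(\tau,dF(Z)),\qquad
 ds^2(LY,Z)=-h(Y,Z)+\tfrac12(YB)\,g(\tau,dF(Z)).
\]
Where $B\ne0$, it follows that
\[
 h(Y,Z)=ds^2\Bigl(\frac{YB}{2B}\,X-LY,\;Z\Bigr).
\]
By \eqref{eq:AB}, the trace of $h$ with respect to $ds^2$ is $A/B$. The
endomorphism $Y\mapsto (YB)X$ has trace $XB$. Thus $A/B=XB/(2B)-\tr L$.
\end{proof}

\begin{lemma}\label{lem:acc}
At a light-like point, $g(D_X\nu,dF(Y))=-\frac12\,YB$ for every tangent vector
$Y$.
\end{lemma}

\begin{proof}
At such a point $dF(X)=\nu$. So the symmetry of $h$ and \eqref{eq:dB} give
\[
 g\bigl(D_X\nu,dF(Y)\bigr)=g\bigl(D_Y\nu,dF(X)\bigr)=g(D_Y\nu,\nu)
 =-\tfrac12\,YB. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

We shrink $U$ so that the continuous function $\tr L$ is bounded. By
Lemma~\ref{lem:transport} and \eqref{eq:hyp}, there is a constant $K$ such that
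\begin{equation}\label{eq:ineq}
 |XB|\le K|B|
\end{equation}
on $U\setminus\Sigma_F$. This inequality extends by continuity to the closure of
$U\setminus\Sigma_F$, and both sides vanish in the interior of $\Sigma_F$. So it
holds on all of $U$.

Since $X$ is of class $C^1$, its flow $\Phi_t$ $(|t|<\varepsilon)$ is defined on
a neighborhood $V$ of $o$, and each $\Phi_t$ is a $C^1$-diffeomorphism of $V$
onto an open subset of $U$. By \eqref{eq:ineq} and Gronwall's inequality,
\begin{equation}\label{eq:gronwall}
 |B(\Phi_t(p))|\le e^{K|t|}\,|B(p)|\qquad(p\in V,\ |t|<\varepsilon).
\end{equation}

The point $o$ is a degenerate light-like point, which means that
$B(p)/|p-o|\to0$ as $p\to o$. By \eqref{eq:gronwall}, the same is true of
$B\circ\Phi_t$, so this function and its differential vanish at $o$. As
$\Phi_t$ is a diffeomorphism, $B$ and $dB$ vanish at
\[
 \gamma(t):=\Phi_t(o).
\]
Thus $\gamma$ consists of degenerate light-like points.

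We put $\sigma:=F\circ\gamma$. Since $B=0$ along $\gamma$, the velocity
$\sigma'=dF(X)=\nu\circ\gamma$ is a non-zero light-like vector, and the
acceleration $\sigma'':=D\sigma'/dt$ equals $D_X\nu$. Since $dB=0$ along
$\gamma$, Lemma~\ref{lem:acc} shows that $\sigma''$ is orthogonal to
$dF(T_{\gamma(t)}U)$, and so is a multiple of $\nu$. Hence
$\sigma''=\kappa\sigma'$ for a continuous function $\kappa$. In a parameter $s$
with $s'(t)=\exp\int_0^t\kappa$, the curve $\sigma$ is therefore a light-like
geodesic. \qed

\begin{remark}
The proof uses only that $g$ is of class $C^1$. If $B$ vanishes identically,
then \eqref{eq:hyp} is vacuous and every point is a degenerate light-like point.
The integral curves of $X$ then give the classical foliation of a light-like
$C^2$-hypersurface by light-like geodesics (cf.\ \cite[Corollary B]{UY2}).
\end{remark}

\section{Proofs of the corollaries, and examples}\label{sec:cor}

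\begin{proof}[Proof of Corollary~\ref{cor:B}]
Near $o$ we have $dB\neq0$, so $\Sigma_F$ is a $C^1$-hypersurface across which
$B$ changes sign. The estimate \eqref{eq:gronwall} was derived without assuming
that $o$ is degenerate. It shows that the integral curves of $X$ starting on
$\Sigma_F$ stay in $\Sigma_F$. As $X$ has no zeros on $\Sigma_F$, they foliate
it. The image $\sigma$ of such a curve satisfies $\sigma'=\nu$ and
$\sigma''=D_X\nu$. Now $\sigma'$ is light-like and orthogonal to the tangent
hyperplane, while $\sigma''$ is not orthogonal to it, by Lemma~\ref{lem:acc}. So
the two vectors are linearly independent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Since $|A|=n|H_F|\,|B|^{1/2}|B|$ on $U\setminus\Sigma_F$, the condition
\eqref{eq:hyp} holds near each point. This proves (1).

For (2) we compare orders of vanishing, as in the proof of
\cite[Theorem 1.1]{HKKUY}. Suppose that $B(o)=0$ and $dB_o(v)\ne0$ for some
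$v\in\R^n$. The function $a(s):=A(o+sv)$ is of class $C^2$, and the bounds on
$|H_F|$ give positive constants $c_1,c_2$ such that
\[
 c_1|s|^{3/2}\le|a(s)|\le c_2|s|^{3/2}
\]
for all small $s\ne0$. The upper bound forces $a(0)=a'(0)=0$. Then
$a(s)=O(s^2)$, which contradicts the lower bound.
\end{proof}

We end with two graphs $F(x,y)=(f(x,y),x,y)$ in $\R^3_1$, for which
\[
 B=1-f_x^2-f_y^2,\qquad
 A=(1-f_y^2)f_{xx}+2f_xf_yf_{xy}+(1-f_x^2)f_{yy}.
\]
The first shows that Theorem~\ref{thm:A} cannot be reduced to the $C^3$ case by
a regularity theorem, even for zero mean curvature surfaces.

\begin{example}
Let $f:=y+|x|^3$. Then $A=0$ and $B=-9x^4$. The graph is of class $C^2$ but not
$C^3$. Its light-like points are all degenerate, and their images form the
light-like line $y\mapsto(y,0,y)$.
\end{example}

The second shows that $|B_F|$ in \eqref{eq:hyp} cannot be replaced by
$|B_F|^\theta$ for any $\theta<1$, even for real analytic immersions.

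\begin{example}
Let $f:=y+y^{k+1}$ for an integer $k\ge2$. Then
\[
 A=k(k+1)y^{k-1},\qquad B=-(k+1)y^k\bigl(2+(k+1)y^k\bigr),
\]
so $|A|\le C|B|^{1-1/k}$ near the origin. There the light-like points are the
points of the $x$-axis, and all of them are degenerate. Their images form a
space-like line, which contains no light-like segment.
\end{example}

\end{document}
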